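\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{On non-crossing cranes: sweep schedules, complexity analysis,
  and an approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper studies the scheduling of $m$ cranes that share a rail
  and cannot pass one another. The tasks have fixed locations and
  cannot be interrupted, and the performance criterion is the
  \emph{makespan}. For an arbitrary number of cranes, the best known
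  approximation ratio is $2-2/(m+1)$. We give a polynomial time
  approximation scheme, with $m$ part of the input. The scheme allows
  for travel times, a rail of bounded length, any fixed safety
  distance, and any fixed number of tasks per location. For the
  unidirectional version of the problem, it also allows for prescribed
  initial positions and for precedence constraints among the tasks of
  a location. Finally, we show that the exponent of the running time
  must depend on the accuracy: even in the simplest model, there is no
  efficient approximation scheme unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}
Machines that share a single track are common in logistics and
manufacturing. Examples include the quay cranes that unload a container
ship, the gantry cranes of a storage yard, and mobile robots in a
laboratory corridor. Such machines cannot overtake, so that a busy
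machine obstructs the others. The problem of completing all tasks as
early as possible is known as \emph{quay crane scheduling}. It goes
back to \cite{Dag89,KP04}, and its extensive literature is surveyed in
\cite{BM10}. The problem resembles makespan minimization on identical
machines, for which approximation schemes have long been known
\cite{HS87,AAWY98}. Those schemes, however, treat jobs of equal length
as interchangeable. On a rail they are not, because the locations of
the tasks decide which of them can run simultaneously.

Several models are in use. In all of them the ship is divided into
\emph{bays}, arranged along a line, and each task belongs to a bay. In
the classical model \cite{LRX04,LRX07} every bay is one task, travel is
instantaneous, and simultaneous tasks must be served by cranes in the
same order as their bays. More detailed models add the ends of the
rail, a safety distance, travel times, and a few container groups per
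bay with precedence constraints among them \cite{KP04,BM09,LC10}. For
the most detailed models it is customary to require that all cranes
work in the same direction. This is called the \emph{unidirectional}
problem \cite{BM09,CLG14}.

Worst case guarantees have received steady attention. Lim, Rodrigues,
and Xu \cite{LRX04,LRX07} showed that unidirectional schedules are
optimal in the classical model, and they gave a $2$-approximation. The
problem is strongly NP-hard \cite{LWCX16}. For fixed $m$ it can be
treated by dynamic programming over the completion times of the cranes,
e.g., see \cite{LRX04,LC10}, at a cost that is exponential in $m$. The
algorithms for arbitrary $m$ give each crane a segment of consecutive
bays. In \cite{LZL15} the ratios $4/3$ and $5/3$ are proved for such an
algorithm with two and three cranes. In \cite{ZZCCC17} the ratio
$2-2/(m+1)$ is obtained for every $m$, and it is shown to be the best
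possible for these partition-based algorithms. To our knowledge,
whether any ratio bounded away from $2$ can be achieved for all $m$ has
remained open. A closely related problem was recently posed for robots
on a path graph with prescribed starting vertices, and an
$m$-approximation was given for it \cite{AFPS24}.

Our contributions are the following. First, we give a polynomial time
approximation scheme for an arbitrary number of cranes. It covers the
classical model, and it extends to travel times, a bounded rail, a fixed
safety distance, and a fixed number of tasks per bay. Second, we obtain
the same guarantee for the unidirectional problem with prescribed
initial positions and precedence constraints within bays. Third, we
prove that the classical problem is W[1]-hard when parameterized by the
makespan. Hence, unless $\mathrm{FPT}=\mathrm{W}[1]$, it has no scheme
with running time $f(1/\eps)$ times a fixed polynomial, whereas
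scheduling on identical machines does \cite{AAWY98}. The first and third
results settle the approximability of the classical problem. As a
by-product, we improve the ratio for the robot problem of \cite{AFPS24}
from $m$ to $2+\eps$.

The scheme rests on a structural result. After travel times are
subtracted, the times at which the $m$ cranes leave a given bay can be
made to take a bounded number of distinct values, at a small loss in
makespan. We prove this by averaging, over short time intervals, the
number of cranes to the left of each bay, and by then recovering cranes
from the averages. Three earlier ideas enter the proof. The recovery
step is a relative of McNaughton's wrap-around rule \cite{McN59}. Tasks
of intermediate size are isolated by a pigeonhole argument, as in
\cite{SW98}. These tasks are then distributed by a greedy left-to-right
partition of a chain, as used for cranes in \cite{LRX07,LC10} and for
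patrolling robots in \cite{PFB12}.

The paper proceeds as follows. Section~\ref{sec:model} contains the
model, a formula for the makespan, and the hardness result.
Section~\ref{sec:box} shows how to simplify a schedule on a part of the
rail where travel is negligible, and Section~\ref{sec:global} extends
the simplification to the whole rail. Section~\ref{sec:scheme} presents
the approximation scheme, and Section~\ref{sec:conclusion} concludes.

\section{Crane model and preliminary concepts}\label{sec:model}
\subsection{Cranes on a rail}
We are given bays $1,\dots,b$, cranes $1,\dots,m$, and tasks
$1,\dots,n$. Task $j$ lies in bay $a_j$ and has length $p_j>0$. Each bay
contains at most $c$ tasks, and its \emph{load} is their total length. A
crane needs time $\tau\ge0$ to move by one bay, and adjacent cranes keep
a distance of at least $s\ge1$ bays. All data are integers. We regard
$c$ and $s$ as constants, and we assume that the input lists the bays
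explicitly.

A \emph{schedule} specifies trajectories $x_i:[0,\infty)\to[1,b]$ such
that, for all times $t,t'$,
\begin{align*}
  \tau\,|x_i(t)-x_i(t')|\le|t-t'|,\qquad x_{i+1}(t)\ge x_i(t)+s .
\end{align*}
It also specifies, for each task $j$, a crane $\sigma(j)$ and a
half-open time interval of length $p_j$, during which this crane stays
at $a_j$ and serves no other task. The \emph{makespan} is the time at
which the last task ends.

\begin{problem}[Crane scheduling]\label{prob:free}
  Find a schedule of minimum makespan, where the initial positions of
  the cranes may be chosen freely.
\end{problem}

It is convenient to remove the safety distance by setting
$y_i(t)=x_i(t)-(i-1)s$. The constraints become
$1\le y_1(t)\le\dots\le y_m(t)\le Y$, with $Y=b-(m-1)s$. A \emph{cell}
is a pair $(i,y)$ of a crane $i$ and a \emph{column}
$y\in\{1,\dots,Y\}$, and it lies \emph{over} the bay $y+(i-1)s$. An
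assignment $\sigma$ thus places each task in a cell over its bay. We
assume that every nonempty bay has a cell over it, since otherwise no
schedule exists. We order the cells by
\begin{align*}
  (i,y)\prec(i',y')\quad\Longleftrightarrow\quad i\ge i'\ \text{ and }\ y<y'.
\end{align*}
Notice that the cells over one bay are totally ordered, with the higher
cranes first. A schedule is \emph{rightward} if, whenever $e\prec e'$,
the tasks in cell $e$ are served before those in cell $e'$. In words,
each crane serves its bays from left to right, and of two interfering
cranes the right one goes first. Leftward schedules are symmetric.

\begin{problem}[Unidirectional crane scheduling]\label{prob:uni}
  Find a rightward schedule of minimum makespan. The input may include a
  partial order on the tasks of each bay and, if $\tau>0$, integer
  initial positions $y_i(0)=u_i$ with $1\le u_1\le\dots\le u_m\le Y$.
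\end{problem}

\begin{remark}[The classical model]\label{rem:classical}
  Let $c=s=1$, $\tau=0$, $a_j=jm$, and $b=(n+1)m$. Then every task can be
  given to every crane, and the cell of $j$ precedes the cell of $j'$
  exactly when $j<j'$ and $\sigma(j)\ge\sigma(j')$. This is the model of
  \cite{LRX04,LRX07}.
\end{remark}

\subsection{The makespan of an assignment}
An assignment is \emph{admissible} if $\sigma(j)\ge\sigma(j')$ whenever
$j$ is required to precede $j'$. The assignment of a feasible rightward
schedule is necessarily admissible. The \emph{weight} $w(e)$ of a cell
is the total length of its tasks, and $e$ is \emph{occupied} if
$w(e)>0$. A \emph{chain} $C$ is a sequence
$(i_1,y_1)\prec\dots\prec(i_k,y_k)$ of occupied cells, and $w(C)$ is its
total weight. Let $h(i,y)=\tau|y-u_i|$ if initial positions are
prescribed, and let $h=0$ otherwise. The \emph{value} of a nonempty
chain is
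\begin{align*}
  h(i_1,y_1)+\tau(y_k-y_1)+w(C),
\end{align*}
and $M(\sigma)$ denotes the largest value of a chain. The next
proposition is essentially known, see \cite{LRX07,BM09}. We prove it in
the form that we need.

\begin{proposition}[Sweep schedules]\label{prop:sweep}
  Let $\sigma$ be admissible.
  \begin{enumerate}
  \item The minimum makespan of a rightward schedule with assignment
    $\sigma$ is $M(\sigma)$, and such a schedule can be computed in
    polynomial time.
  \item Every schedule with assignment $\sigma$ has makespan at least
    $\tau(y_k-y_1)+w(C)$, for every chain $C$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $(i,y)\prec(i',y')$, and let tasks of these cells be in service at
  times $t$ and $t'$. Then $y_i(t)=y<y'\le y_i(t')$, so that $t\ne t'$
  and $|t-t'|\ge\tau(y'-y)$. Hence the tasks of a chain are served one
  at a time, with gaps that add up to at least $\tau(y_k-y_1)$. This
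  proves (ii). In a rightward schedule no task of the chain starts
  before $h(i_1,y_1)$, so that the makespan is at least $M(\sigma)$.

  Conversely, let $f(e)$ be the largest value of a chain ending in the
  occupied cell $e$. This is a longest path computation. Serve the tasks
  of $e$ during $J_e=[f(e)-w(e),f(e))$, in an order that respects the
  precedences. The interval $J_e$ starts no earlier than $h(e)$. If
  $e=(i,y)\prec e'=(i',y')$, then $J_{e'}$ starts at least $\tau(y'-y)$
  after $J_e$ ends. In particular, all precedences hold.

  Call $(i,y,J_e)$ a \emph{stop}, and add the stops $(i,u_i,\{0\})$ if
  initial positions are prescribed. Let $y_i(t)$ be the maximum of $1$
  and of the terms $y'-\operatorname{dist}(t,J)/\tau$ over all stops
  $(i',y',J)$ with $i'\le i$. For $\tau=0$, read such a term as $y'$ on
  $J$ and as $-\infty$ elsewhere. These trajectories are ordered, stay
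  in $[1,Y]$, and obey the speed limit. During a stop $(i,y,J)$ no term
  exceeds $y$, because of the above separations and of the monotonicity
  of $u_i$. Therefore $y_i=y$ on $J$.
\end{proof}

By Proposition~\ref{prop:sweep}, Problem~\ref{prob:free} is the special
case of Problem~\ref{prob:uni} without precedences and initial
positions. Both amount to computing $\OPT=\min M(\sigma)$ over the
admissible assignments.

\subsection{A complexity result}
In \emph{Unary Bin Packing} one asks whether items with sizes written in
unary fit into $k$ bins of a given capacity. By \cite{JKMS13}, this
problem is W[1]-hard with parameter $k$, and under the Exponential Time
Hypothesis (ETH) it cannot be solved in time $f(k)N^{o(k/\log k)}$ on
inputs of size $N$, for any computable $f$.

\begin{theorem}[No efficient approximation scheme]\label{thm:hard}
  In the classical model, deciding whether $\OPT\le B$ is W[1]-hard with
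  parameter $B$. Hence, for any computable $f$, there is no
  $(1+\eps)$-approximation with running time $f(1/\eps)N^{O(1)}$ unless
  $\mathrm{FPT}=\mathrm{W}[1]$, and none with running time
  $f(1/\eps)N^{o(\eps^{-1/2}/\log(1/\eps))}$ unless ETH fails.
\end{theorem}
\begin{proof}
  \emph{A token game.} By Remark~\ref{rem:classical}, $M(\sigma)$ is the
  largest total length of a subsequence of tasks along which $\sigma$
  does not increase. Suppose that $\sum_jp_j=mB$, and let $L_i(j)$ be
  the total length that crane $i$ receives from the tasks $1,\dots,j$.
  We claim that $M(\sigma)\le B$ if and only if
  \begin{align*}
    L_1(n)=\dots=L_m(n)=B,\qquad L_1(j)\ge\dots\ge L_m(j)\ \text{ for all }j.
  \end{align*}
  For necessity, consider the tasks of one crane, and then the tasks of
  crane $i+1$ up to $j$ followed by those of crane $i$ after $j$. For
  sufficiency, note that $j<j'$ and $\sigma(j)\ge\sigma(j')$ imply
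  $L_{\sigma(j')}(j')\ge L_{\sigma(j)}(j)+p_{j'}$.

  Thus $\OPT\le B$ if and only if the following game can be won. There
  are $m$ tokens at position $0$. Move $j$ advances one token by $p_j$,
  and no token may lie strictly between its old and new positions. At
  the end all tokens must be at $B$.

  \emph{Construction.} Let the items have positive sizes
  $A_1,\dots,A_r$, and let there be $k\ge2$ bins of capacity $A$. By
  adding unit items we may assume that $\sum_\rho A_\rho=kA$. Set
  $\ell=8k$ and $B=7k\ell=56k^2$. The positions $\pi_t=(4k+t)\ell$,
  $t=0,\dots,k$, are called \emph{posts}, and they delimit $k$
  \emph{segments}. Let $D_\rho=\{2k+1,\dots,3k-1\}$ for even $\rho$, and
  let $D_\rho=\{3k+1,\dots,4k-1\}$ for odd $\rho$.

  The \emph{middle phase} has one round for each item $\rho=1,\dots,r$.
  Round $\rho$ consists of
  \begin{enumerate}
  \item the $k-1$ moves $\ell-d$, $d\in D_\rho$, in increasing order of
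    length,
  \item $A_\rho+1$ moves of length $\ell$, and
  \item the $k-1$ moves $d\in D_\rho$.
  \end{enumerate}
  The moves in (i) and (ii) are \emph{long}, and they exceed $\ell/2$.
  The moves in (iii) are \emph{short}. Let $F=A+r$. There are $kF$ long
  moves, and the middle phase has total length $kF\ell$.

  Let $U$ be one more than the number of moves in the middle phase, and
  let $m=(k+1)U+F$. The middle phase is preceded by an \emph{opening},
  with $U$ moves of length $\pi_t$ for $t=k,\dots,1$, and then $U+F$
  moves of length $\pi_0$. It is followed by a \emph{closing}, with
  $U+F$ moves of length $B-\pi_k$, and then $U$ moves of length
  $B-\pi_t$ for $t=k-1,\dots,0$. The lengths of all moves add up to
  $mB$, and the instance has polynomial size.

  \emph{From a packing to a play.} Identify bins with segments. In the
  opening, move a new token each time. In round $\rho$, use (i) to move
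  one token into each segment other than the bin of $\rho$, use (ii) to
  move tokens across the bin of $\rho$, and use (iii) to bring the first
  tokens to their next posts. Every segment is crossed $A+r=F$ times.
  The closing then brings all tokens to $B$.

  \emph{From a play to a packing.} Opening moves have length at least
  $4k\ell$, and closing moves have length at least $2k\ell$. Since
  $B=7k\ell$, each token makes exactly one opening move and exactly one
  closing move. Hence the middle phase starts and ends with all tokens
  at posts, and its net effect is to transfer $F$ tokens from $\pi_0$ to
  $\pi_k$. By the choice of $U$, no post is ever empty in this phase, so
  that no move jumps over a post. The moves therefore split into
  \emph{crossings} of segments by tokens, with exactly $F$ crossings of
  each segment.

  A crossing contains at most one long move, and there are $kF$ long
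  moves, so that it contains exactly one. Any two short moves together
  are longer than any single short move. Thus a crossing consists either
  of one move $\ell$, or of two moves $\ell-d$ and $d$. Call it
  \emph{inverted} if the short move comes first.

  Consider a round whose long moves all start at posts. No token inside
  a segment moves during (i) and (ii). Since the lengths in (i) increase
  strictly and are below $\ell$, the moves in (i) enter $k-1$ distinct
  segments, and all moves in (ii) use the remaining one. In particular,
  every segment receives a long move.

  Suppose that an inverted crossing exists, and let the earliest one
  start in round $\rho$. Because $D_\rho\cap D_{\rho+1}=\emptyset$, its
  long move is in round $\rho+2$ or later. So, throughout round
  $\rho+1$, its token lies inside a segment at distance less than
  $\ell/2$ from the left post. All long moves of round $\rho+1$ start at
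  posts, since otherwise an inverted crossing would have started by
  round $\rho-1$. By the previous paragraph one of them jumps over that
  token, which is a contradiction.

  Hence all long moves start at posts. Put item $\rho$ in the segment
  used by part (ii) of its round. The number of crossings of a segment
  equals $r$ plus the total size of its items, so that each bin receives
  exactly $A$.

  Finally, makespans of assignments are integers. An approximation with
  $\eps=1/(B+1)=\Theta(k^{-2})$ therefore decides whether $\OPT\le B$.
\end{proof}

\section{Simplification of a schedule inside a box}\label{sec:box}
In this section travel times play no role. A \emph{box} is a set of
cells $I\times\{y_0+1,\dots,y_1\}$, where $I$ is an interval of cranes
and $y_0<y_1$. A \emph{potential} is a real function $G$ on
$I\times\{y_0,\dots,y_1\}$ that is non-increasing in $i$ and
non-decreasing in $y$. One may think of $G(i,y)$ as the time at which
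crane $i$ leaves column $y$. The potential \emph{covers} a set of tasks
if, for each cell $(i,y)$ of the box, $G(i,y)-G(i,y-1)$ is at least the
total length of the tasks of the set in that cell. A sum of potentials
covers the union of the sets that they cover.

The \emph{complexity} of a function on cells is the largest number of
distinct values that it takes over one bay. A potential is monotone
along the cells over a bay. Hence a sum of $v$ potentials of complexity
at most $3$ has complexity at most $2v+1$.

A reassignment from $\sigma$ to $\sigma'$ is \emph{monotone} if
$\sigma(j)\ge\sigma(j')$ implies $\sigma'(j)\ge\sigma'(j')$ for tasks
$j,j'$ in the same bay. Monotone reassignments preserve admissibility.
The cells of a box over one bay belong to consecutive cranes. Therefore,
when the tasks of a box are reassigned within that box, it suffices to
check monotonicity among them.

\subsection{Tasks of small total length}
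Our first tool spreads a set of tasks evenly over a group of cranes.

\begin{lemma}[Chain partition]\label{lem:partition}
  Let $\Pi\subseteq I$ be an interval of cranes. Consider a set of tasks
  in the cells of $\Pi$ in the box, with total length $V$ and with
  length at most $\theta$ in each bay. These tasks can be reassigned to
  cells of $\Pi$ in the box, using one cell per bay, so that they are
  covered by a sum of $s$ potentials of complexity at most $3$. The sum
  takes values in $[0,V/|\Pi|+s\theta]$.
\end{lemma}
\begin{proof}
  We build one potential for each residue class of columns modulo $s$,
  taking zero if the box has no column in the class. Let
  $y^1<\dots<y^v$ be the columns of the class. The cells of $\Pi$ in
  these columns lie over $v+|\Pi|-1$ bays, which we number from left to
  right. The $k$-th crane of $\Pi$ serves the $q$-th bay at column
  $y^{q-k+1}$.

  Let $V'$ be the length of the given tasks in these bays, and let
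  $H=V'/|\Pi|+\theta$. Cut the bays from left to right into maximal runs
  of total task length at most $H$. Each run but the last carries more
  than $V'/|\Pi|$, so that there are at most $|\Pi|$ runs. Split them
  further into exactly $|\Pi|$ nonempty runs, and give the $k$-th run to
  the $k$-th crane. This run uses only bays numbered $k,\dots,v+k-1$,
  and hence only cells of the box. Moreover, the last column $q_i$ of
  the run of crane $i$ is the first column of the run of crane $i+1$.

  For $i\in\Pi$, let $G(i,y)=H$ if $y\ge q_i$. Otherwise, let $G(i,y)$
  be the length of the tasks of its run in columns up to $y$. Set $G=H$
  on the cranes below $\Pi$, and $G=0$ on those above. For $i,i+1\in\Pi$,
  the inequality $G(i+1,y)>0$ implies $y\ge q_i$. Thus $G$ is a
  potential, and it covers the tasks of the class. If $G(i,y)$ and
  $G(i',y')$ lie in $(0,H)$ and $i<i'$, then $y<q_i\le y'$, so that the
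  two cells are over different bays. Hence the complexity is at most
  $3$. Summing over the classes proves the lemma.
\end{proof}

\subsection{Light bays and heavy cells}
Our second tool rearranges the bays of very small load around the cells
of large weight, which stay in place.

\begin{lemma}[Averaging]\label{lem:average}
  Let $0<\eta<\delta$, with $1/\delta$ an integer. Let $R$ be a
  potential with values in $[0,2]$ that covers the tasks of a box, and
  suppose that $\alpha_i=R(i,y_0)$ and $\beta_i=R(i,y_1)$ are multiples
  of $\delta$. Call a bay \emph{light} if its load is at most $\eta$,
  and call a cell \emph{heavy} if its weight is at least
  $4\delta^2/\eta$. The tasks of the box in light bays can be reassigned
  monotonically within the box, so that they and the tasks of the heavy
  cells are covered by a potential $G$ with
  \begin{align*}
    G(i,y_0)\ge\alpha_i,\qquad G(i,y_1)\le(1+2\eta/\delta)\beta_i .
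  \end{align*}
  Moreover, $G$ is a sum of $4/\delta$ potentials of complexity at most
  $3$.
\end{lemma}
\begin{proof}
  Shift the indices of cranes and bays so that $I=\{1,\dots,|I|\}$.
  Extend $R(i,y)$ by $\alpha_i$ for $y<y_0$ and by $\beta_i$ for
  $y>y_1$. For a time $r\in[0,2)$ and an integer $a$, let $\nu_r(a)$ be
  the number of cranes $i\in I$ with $R(i,a-(i-1)s)>r$. These cranes
  form an initial segment of $I$, so that, for $i\in I$,
  \begin{align}\label{eq:count}
    \nu_r(y+(i-1)s)\ge i\quad\Longleftrightarrow\quad R(i,y)>r .
  \end{align}
  The count $\nu_r(a)$ is non-decreasing in $a$ and non-increasing in
  $r$. Also, $\nu_r(a+s)\le\nu_r(a)+1$, by \eqref{eq:count} and
  $R(i+1,y)\le R(i,y)$.

  \emph{The potential.} Partition $[0,2)$ into $4/\delta$ \emph{lanes},
  namely the instants $\{k\delta\}$ and the open bands
  $(k\delta,(k+1)\delta)$. For a lane $\Lambda$, let $|\Lambda|$ be its
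  length, and let $F_\Lambda(a)$ be the mean of $\nu_r(a)$ over
  $r\in\Lambda$. With $a=y+(i-1)s$, define
  \begin{align*}
    G_\Lambda(i,y)=|\Lambda|\min\{1,\max\{0,F_\Lambda(a)-i+1\}\}
    +\eta\,\mathbf{1}[F_\Lambda(a)\ge i],
  \end{align*}
  and let $G=\sum_\Lambda G_\Lambda$. Since $F_\Lambda$ is
  non-decreasing and $F_\Lambda(a+s)\le F_\Lambda(a)+1$, each
  $G_\Lambda$ is a potential. Over one bay it takes the values $0$,
  $|\Lambda|+\eta$, and at most one other. By \eqref{eq:count},
  $G_\Lambda(i,y_0)=|\Lambda|+\eta$ for lanes in $[0,\alpha_i)$, and
  $G_\Lambda(i,y_1)=0$ for lanes in $[\beta_i,2)$. The two bounds on $G$
  follow.

  For an occupied cell $e=(i,y)$ over bay $a$, let
  $J_e=[R(i,y-1),R(i,y-1)+w(e))$. By \eqref{eq:count} and
  $\nu_r(a)\le\nu_r(a-1)+1$, we have
  \begin{align}\label{eq:work}
    \nu_r(a-1)=i-1,\qquad\nu_r(a)=i\qquad\text{for all }r\in J_e .
  \end{align}
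  In particular, the intervals $J_e$ of the cells over one bay are
  disjoint, and those of higher cranes come first.

  \emph{Heavy cells.} The interval $J_e$ contains at least
  $w(e)/\delta-2$ bands. By \eqref{eq:work}, each of them contributes
  $\delta+\eta$ to $G(i,y)-G(i,y-1)$. For $w(e)\ge4\delta^2/\eta$ we have
  $(w(e)/\delta-2)(\delta+\eta)\ge w(e)$, so that $e$ is covered. Notice
  that heavy cells do not lie over light bays.

  \emph{Light bays.} Let $e$ be an occupied cell over a light bay $a$.
  Attach $e$ to the instant contained in $J_e$ if there is one, and
  otherwise to the band that contains $J_e$. If $\Lambda$ is this lane,
  move the tasks of $e$ to the crane
  \begin{align*}
    i'=\lfloor F_\Lambda(a-1)\rfloor+1,
  \end{align*}
  which serves bay $a$ at column $y'=a-(i'-1)s$. Cells of higher cranes
  are attached to the same or to earlier lanes, and $F_\Lambda(a-1)$
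  does not increase from one lane to the next. Thus the reassignment is
  monotone.

  By \eqref{eq:work} we have $F_\Lambda(a)>F_\Lambda(a-1)$. Hence
  $i'\in I$, $F_\Lambda(a-1)<i'$, and $F_\Lambda(a)>i'-1$. Suppose that
  $y'\le y_0$ or $y'>y_1$. Then $R(i',y'-1)=R(i',y')$ is a multiple of
  $\delta$, so that it exceeds either all or none of the times in
  $\Lambda$. By \eqref{eq:count}, either $F_\Lambda(a-1)\ge i'$ or
  $F_\Lambda(a)\le i'-1$, a contradiction. Therefore $(i',y')$ is in the
  box.

  It remains to check that $G_\Lambda(i',y')-G_\Lambda(i',y'-1)$ is at
  least the total weight of the cells over $a$ attached to $\Lambda$.
  This weight is at most $\eta$. If $F_\Lambda(a)\ge i'$, then the
  indicator term increases by $\eta$, which suffices. Otherwise
  $\Lambda$ is a band, and the first term increases by
  $\delta(F_\Lambda(a)-F_\Lambda(a-1))$. By \eqref{eq:work}, this is at
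  least the total length of the intervals $J_e$ in question.
\end{proof}

We conclude the section by combining the two tools. An assignment is
\emph{$\gamma$-balanced} if the weight of every occupied cell is at least
$\gamma$ times the load of its bay.

\begin{theorem}[Bounded complexity in a box]\label{thm:box}
  Let $1/\gamma\ge1$ and $1/\xi\ge2$ be integers. There is a computable
  constant $K_0=K_0(\xi,\gamma,s)$ with the following property. Suppose
  that the assignment is $\gamma$-balanced, and that the tasks of a box
  are covered by a potential $R$ with values in $[0,2]$. Then these
  tasks can be reassigned monotonically within the box, and covered by a
  potential $G$ of complexity at most $K_0$ with
  \begin{align*}
    G(i,y_0)\ge R(i,y_0),\qquad G(i,y_1)\le R(i,y_1)+8\xi .
  \end{align*}
\end{theorem}
\begin{proof}
  Round $R(i,y_0)$ down and $R(i,y_1)$ up to multiples $\alpha_i$ and
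  $\beta_i$ of $\xi$. The result is still a potential that covers the
  tasks. Since $\alpha_i$ and $\beta_i$ are non-increasing, the cranes
  split into at most $P=4/\xi+1$ intervals with equal
  $(\alpha_i,\beta_i)$, which we call \emph{platoons}. Any bounded
  number of intervals would do for the counting below, and we use these.

  Let $\mu=\xi^2\gamma/4$, and let $k_0$ be the least integer with
  $Ps\mu^{k_0}\le\xi$. For a platoon $\Pi$, let $V_{\Pi,k}$ be the total
  weight of its cells in the box that lie over bays with load in
  $(\mu^{k+1},\mu^k]$. Each crane has weight at most $2$ in the box, so
  that $\sum_k\sum_\Pi V_{\Pi,k}/|\Pi|\le2P$. Hence, for some $k$ with
  $k_0\le k<k_0+2P/\xi$, we have $\sum_\Pi V_{\Pi,k}/|\Pi|\le\xi$. Set
  \begin{align*}
    \theta=\mu^k,\qquad\delta=\xi\gamma\theta/4,\qquad\eta=\xi\delta=\mu\theta .
  \end{align*}
  Notice that $\xi$ is a multiple of $\delta$.

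  An occupied cell over a bay of load greater than $\theta$ has weight
  at least $\gamma\theta=4\delta^2/\eta$, and it is therefore heavy.
  Lemma~\ref{lem:average} provides a potential for these cells and for
  the bays of load at most $\eta$. To the bays with load in
  $(\eta,\theta]$ we apply Lemma~\ref{lem:partition}, once for each
  platoon. This reassignment is monotone, because the tasks that a
  platoon has in one bay go to a single crane of that platoon.

  Let $G$ be the sum of all these potentials and of the constant $\xi$.
  Then $G(i,y_0)\ge\alpha_i+\xi\ge R(i,y_0)$, and
  \begin{align*}
    G(i,y_1)\le(1+2\xi)\beta_i+(\xi+Ps\theta)+\xi\le\beta_i+7\xi\le R(i,y_1)+8\xi .
  \end{align*}
  The complexity of $G$ is at most $2(4/\delta+Ps)+1$, which is bounded
  in terms of $\xi$, $\gamma$, and $s$.
\end{proof}

\section{Near-optimal timetables on the whole rail}\label{sec:global}
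We now take travel times and initial positions into account.

\subsection{Timetables}
A \emph{timetable} with horizon $T$ for an assignment $\sigma$ is a
function $Q$ from the cells to $\mathbb{R}\cup\{\pm\infty\}$ with the
following properties, where $Q(i,0)=-\infty$.
\begin{itemize}
\item[(T1)] $Q$ is non-increasing in $i$ and non-decreasing in $y$.
\item[(T2)] Every finite value satisfies $0\le Q(i,y)+\tau y\le T$.
\item[(T3)] On every occupied cell, $Q(i,y)$ is finite and
  \begin{align*}
    Q(i,y)\ge\max\{Q(i,y-1),\,h(i,y)-\tau y\}+w(i,y).
  \end{align*}
\end{itemize}
Informally, crane $i$ leaves column $y$ at time $Q(i,y)+\tau y$, and the
infinite values mark the cells outside its sweep.

\begin{lemma}[Timetables bound the makespan]\label{lem:sound}
  If $\sigma$ has a timetable with horizon $T$, then $M(\sigma)\le T$.
\end{lemma}
\begin{proof}
  Let $C$ be a chain with cells $e_q=(i_q,y_q)$, $q=1,\dots,k$. By (T3),
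  $Q(e_1)\ge h(e_1)-\tau y_1+w(e_1)$. By (T1) and (T3),
  $Q(e_{q+1})\ge Q(e_q)+w(e_{q+1})$. Hence the value of $C$ is at most
  $Q(e_k)+\tau y_k\le T$.
\end{proof}

\subsection{Existence of a timetable of bounded complexity}
From now on, $\eps=1/D$ for an integer $D\ge5$. We first make the
assignment balanced.

\begin{lemma}[Balancing]\label{lem:balance}
  Let $\gamma=(\eps/c)^c$. For every admissible $\sigma$ there is an
  admissible $\gamma$-balanced $\sigma'$ with
  $M(\sigma')\le(1+\eps)M(\sigma)$.
\end{lemma}
\begin{proof}
  Let $w_1\ge\dots\ge w_k$, with $k\le c$, be the weights of the
  occupied cells over a bay. Let $r$ be the first index with
  $w_{r+1}<(\eps/c)w_r$, and let $r=k$ if there is none. Then
  $w_r\ge(\eps/c)^{c-1}w_1$, which is at least $\gamma$ times the load.
  Keep the first $r$ cells. Move the tasks of every other cell to the
  nearest kept cell of a lower crane or, if there is none, to the kept
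  cell of the lowest crane. This reassignment is monotone. The moved
  tasks have total length at most $\eps w_r$, so that no weight grows by
  more than a factor $1+\eps$.
\end{proof}

The next result is the core of the approximation scheme. In its proof we
select a sparse set of columns, insert a small delay at each of them,
and spend that delay on Theorem~\ref{thm:box}.

\begin{theorem}[Structure of near-optimal schedules]\label{thm:structure}
  There is a computable constant $K=K(\eps,c,s)$ such that, for every
  instance of Problem~\ref{prob:uni}, some admissible assignment has a
  timetable with horizon $(1+7\eps)\OPT$ and complexity at most $K$.
\end{theorem}
\begin{proof}
  Rescale time so that $\OPT=1$. By Lemma~\ref{lem:balance}, there is an
  admissible $\gamma$-balanced $\sigma$ with $M(\sigma)\le1+\eps$. Let
  $l_i^\circ$ be the least column of an occupied cell of a crane
  $i'\ge i$, or $Y$ if there is no such cell. If the initial positions
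  are free, we prescribe $u_i=l_i^\circ$. This does not increase
  $M(\sigma)$, because a chain that starts at $(i,y)$ with $y>u_i$ can
  be prefixed by an occupied cell in column $u_i$. Also, a timetable for
  the new function $h$ is a timetable for $h=0$.

  \emph{Step 1: turning points.} Let $l_i=\min\{u_i,l_i^\circ\}$, which
  is non-decreasing in $i$. If $l_i<u_i$, then some cell $(i',l_i)$ with
  $i'\ge i$ is occupied. In particular, $\tau(u_i-l_i)\le1+\eps$.

  We say that a chain \emph{starts from} $(i,l)$ if it is empty, or if
  its first cell equals or succeeds $(i,l)$. For such a nonempty chain
  $C$, with last column $y$, define
  \begin{align*}
    V(i,l;C)=\tau(u_i-l)+\tau(y-l)+w(C).
  \end{align*}
  We claim that $V(i,l_i;C)\le1+\eps$. If the first cell of $C$ is
  $(i,l_i)$, or if $l_i=u_i$, then $V(i,l_i;C)$ is at most the value of
  $C$. Otherwise it is at most the value of $C$ prefixed by the occupied
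  cell $(i',l_i)$. In both cases we used the monotonicity of $u_i$.

  Cut the columns into consecutive \emph{blocks} of
  $\lfloor\eps/\tau\rfloor+1$ columns, using a single block if $\tau=0$.
  Travel within a block takes time at most $\eps$. An interval of
  columns with travel time at most $2$ meets at most $2D+1$ blocks.
  Group the cranes according to the pair of blocks that contain $u_i$
  and $l_i$. The groups are intervals of cranes. Let
  $\hat l_i=l_{i_0}$, where $i_0$ is the lowest crane in the group of
  $i$. Then $\hat l_i\le l_i$ is non-decreasing in $i$, and
  $\tau(u_i-\hat l_i)\le1+2\eps$. Moreover,
  \begin{align}\label{eq:route}
    V(i,\hat l_i;C)\le1+4\eps
  \end{align}
  for every nonempty chain $C$ that starts from $(i,\hat l_i)$. Indeed,
  let $i_1$ be the crane of its first cell. If $i_1$ is in the group of
  $i$, then $C$ starts from $(i_1,l_{i_1})$, and
  $V(i,\hat l_i;C)\le V(i_1,l_{i_1};C)+3\eps$. Otherwise $i_1<i_0$, so
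  that $C$ starts from $(i_0,l_{i_0})$, and
  $V(i,\hat l_i;C)\le V(i_0,l_{i_0};C)+\eps$.

  \emph{Step 2: walls and delays.} A \emph{wall} is either the first
  column of a block or one of the columns $\hat l_i$. At most $2D+1$
  groups have $l_i$ in a given block, so that a block contains at most
  $2D+2$ walls. Hence an interval of columns with travel time at most
  $2$ contains at most $W=(2D+2)^2$ walls. Let $\omega(y)$ be the number
  of walls up to column $y$, and set
  \begin{align*}
    \kappa=\eps/W,\qquad\varphi(y)=\tau y+\kappa\omega(y),\qquad
    g_i=\tau(u_i-\hat l_i)-\varphi(\hat l_i).
  \end{align*}
  Define $R(i,y)$ as the maximum of $g_{i'}+w(C)$. The maximum is over
  the cranes $i'\ge i$ with $\hat l_{i'}\le y$, and over the chains $C$
  that start from $(i',\hat l_{i'})$ and use only cranes at least $i$
  and columns at most $y$. It is $-\infty$ exactly when $y<\hat l_i$.
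  Let $f(i,y)=R(i,y)+\varphi(y)$. Both $R$ and $f$ satisfy (T1), and for
  $y\ge\hat l_i$ we have $R(i,y)\ge g_i$ and $f(i,y)\ge0$.

  We claim that every occupied cell satisfies
  \begin{align}\label{eq:occupied}
    R(i,y)\ge\max\{R(i,y-1),g_i\}+w(i,y),\qquad f(i,y)\le T_1:=1+5\eps .
  \end{align}
  The first inequality follows by appending $(i,y)$ to a chain. For the
  second, take a maximizing pair $(i',C)$. If $C$ is nonempty and ends
  in column $y$, then $f(i,y)\le V(i',\hat l_{i'};C)+\kappa W\le T_1$ by
  \eqref{eq:route}. Otherwise $C$ is empty and $\hat l_{i'}=y$, because
  in any other case $(i,y)$ could be appended to $C$. Then
  $f(i,y)=\tau(u_{i'}-\hat l_{i'})\le T_1$.

  \emph{Step 3: the timetable.} On a wall $y$, the tasks stay in place,
  and we set
  \begin{align*}
    Q(i,y)=\begin{cases}R(i,y)+\kappa\omega(y)&\text{if }f(i,y)\le T_1,\\
      +\infty&\text{otherwise.}\end{cases}
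  \end{align*}
  The other columns form \emph{gaps}, that is, maximal intervals
  $\{y_0+1,\dots,y_1\}$ without walls, where $y_0$ is a wall. Each gap
  lies in the block of its wall $y_0$. Let $I$ be the interval of cranes
  for which $Q(i,y_0)$ is finite. For $i\notin I$, set $Q(i,y)=Q(i,y_0)$
  throughout the gap.

  Every occupied cell $(i,y)$ of the gap has $i\in I$. Indeed, the wall
  $\hat l_i\le y$ is at most $y_0$, and $f(i,y_0)\le f(i,y)\le T_1$.
  Next, a chain that attains $R(i,y_1)$ either avoids the gap or ends in
  it. Hence $R(i,y_1)$ is at most $R(i,y_0)$, or at most the value of
  $R$ on an occupied cell of the gap. By \eqref{eq:occupied}, the
  function $R+\varphi(y_0)$ is thus a potential with values in
  $[0,T_1]\subseteq[0,2]$, and it covers the tasks of the box
  $I\times\{y_0+1,\dots,y_1\}$.

  Apply Theorem~\ref{thm:box} with $\xi=\kappa/8$ to this box, and set
  $Q=G-\tau y_0$ on its cells. The boxes are disjoint, and each is
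  treated starting from $\sigma$. Together they yield a new admissible
  assignment, with weights $w'$. For $i\in I$, the bounds on $G$ give
  \begin{align}
    Q(i,y)&\ge Q(i,y-1)+w'(i,y)\qquad(y_0<y\le y_1),\label{eq:gap}\\
    Q(i,y_1)&\le R(i,y_1)+\kappa(\omega(y_0)+1).\label{eq:exit}
  \end{align}

  \emph{Step 4: verification.} The function $Q$ is non-increasing in $i$
  on every column. Let $y>1$ be a wall with $Q(i,y)<+\infty$. Then
  $Q(i,y-1)\le R(i,y-1)+\kappa\omega(y)$, either directly from the
  definition or by \eqref{eq:exit}. With \eqref{eq:occupied}, this shows
  that the inequality in \eqref{eq:gap} also holds on walls. Hence (T1)
  holds, and so does the part of (T3) that involves $Q(i,y-1)$. Occupied
  cells have finite values by construction.

  An occupied cell $(i,y)$ of the new assignment has $y\ge\hat l_i$. Use
  \eqref{eq:occupied} if $y$ is a wall, and use \eqref{eq:gap} together
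  with $R(i,y_0)\ge g_i$ otherwise. In both cases,
  \begin{align*}
    Q(i,y)-w'(i,y)\ge g_i+\kappa\omega(\hat l_i)=\tau(u_i-2\hat l_i)
    \ge h(i,y)-\tau y .
  \end{align*}
  This completes (T3). As for (T2), a finite value of $Q(i,y)+\tau y$
  equals $f(i,y)\in[0,T_1]$ on a wall. In a gap it equals
  $G(i,y)+\tau(y-y_0)\in[0,T_1+\kappa+\eps]$. Thus the horizon
  $1+7\eps$ is respected.

  Finally, let $(i,y)\prec(i',y')$ be two cells over the same bay with
  finite values of $Q$, and let $y_0'$ be the last wall up to $y'$. If
  $y\le y_0'$, then
  \begin{align*}
    2\ge f(i',y_0')\ge f(i,y)+\tau(y_0'-y)\ge\tau(y_0'-y).
  \end{align*}
  Hence at most $W$ walls lie in $[y,y']$. The finite values over a bay
  therefore come from at most $W$ walls, with one cell each, and from at
  most $W+1$ boxes. The complexity of $Q$ is at most
  $K=2+W+(W+1)K_0$.
\end{proof}

\section{An approximation scheme for any number of cranes}\label{sec:scheme}
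\subsection{Computation of a timetable}
Timetables of bounded complexity can be searched one bay at a time.

\begin{lemma}[Dynamic program]\label{lem:dp}
  Let the data and the horizon $T$ be integers. One can find an
  admissible assignment that has a timetable with horizon $T$ and
  complexity at most $K$, or report that none exists, with
  $(b+T)^{O(sK+c)}$ arithmetic operations.
\end{lemma}
\begin{proof}
  Rounding the finite values of a timetable down preserves (T1)--(T3)
  and does not increase the complexity. We may thus assume that these
  values are integers.

  The \emph{profile} of a bay is the restriction of $Q$ to the cells
  over it. A profile is monotone, so that it consists of at most $K$
  constant runs. A run is determined by its first crane and by its
  value, for which (T2) leaves $T+3$ choices. Hence a bay has at most
  $(m(T+3)+1)^K$ possible profiles, where $m\le b$.

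  If $(i,y)$ is over bay $a$, then $(i,y-1)$ is over bay $a-1$, and
  $(i-1,y)$ is over bay $a-s$. Given the profiles of the bays
  $a-s,\dots,a$, we can therefore check (T1) for the cells over $a$. We
  can also try the at most $m^c$ assignments of the tasks of bay $a$,
  and see whether one of them is admissible and satisfies (T3). No
  condition links the assignments of different bays. The required
  timetables thus correspond to the paths through a layered graph, whose
  nodes in layer $a$ are the tuples of profiles of the bays
  $a-s+1,\dots,a$.
\end{proof}

Let $Z=n+2b$ and $p_{\max}=\max_jp_j$. The scheme is as follows. For
each positive $X\in\{p_{\max},\tau\}$,
\begin{enumerate}
\item round $\tau$ and all $p_j$ up to multiples of $\eps X/Z$, and take
  this quantity as the unit of time, and
\item apply Lemma~\ref{lem:dp} for every integer $T\le3Z^2/\eps$, with
  $K$ as in Theorem~\ref{thm:structure}.
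\end{enumerate}
Among all assignments found, select one that minimizes $M$ for the
original data, and return its schedule from
Proposition~\ref{prop:sweep}. We now state our main result.

\begin{theorem}[Crane scheduling at nearly minimum makespan]\label{thm:main}
  Fix $c$ and $s$. Problems~\ref{prob:free} and~\ref{prob:uni} admit
  polynomial time approximation schemes, with the number of cranes part
  of the input. Specifically, the above procedure returns a schedule of
  makespan at most $(1+10\eps)\OPT$ with $(Z/\eps)^{O(sK+c)}$ arithmetic
  operations.
\end{theorem}
\begin{proof}
  The value of a chain is a sum of at most $n$ task lengths and of at
  most $2b$ copies of $\tau$. If $\tau\le p_{\max}$, or if $\OPT$ is
  attained by a chain without copies of $\tau$, let $X=p_{\max}$.
  Otherwise let $X=\tau$. In both cases $X\le\OPT\le ZX$.

  For this $X$, the rounding increases the value of every chain by at
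  most $\eps X$. The new optimum is thus at most $(1+\eps)\OPT$, and at
  most $(Z+\eps)Z/\eps$ units. By Theorem~\ref{thm:structure}, the
  rounded instance has a timetable of complexity at most $K$, whose
  horizon is $1+7\eps$ times the new optimum. After rounding the
  timetable and its horizon down, the horizon is an integer
  $T\le3Z^2/\eps$. For this $T$ the dynamic program finds an assignment.
  By Lemma~\ref{lem:sound}, its makespan for the original data is at
  most $(1+7\eps)(1+\eps)\OPT\le(1+10\eps)\OPT$.
\end{proof}

\begin{remark}[Size of the exponent]
  For fixed $c$ and $s$, our proof has $\xi=\Theta(\eps^3)$, and it
  gives $K\le(1/\eps)^{O(\eps^{-6})}$. The scheme is therefore of
  theoretical interest. By Theorem~\ref{thm:hard}, the exponent must
  grow at least polynomially in $1/\eps$ under ETH.
\end{remark}

\subsection{Prescribed initial positions without a prescribed direction}
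When the initial positions are prescribed, rightward schedules need not
be optimal among all schedules. They still yield a constant ratio.

\begin{corollary}[Unrestricted schedules]\label{cor:robots}
  Suppose that the initial positions are prescribed and that there are
  no precedences. Let $T^*$ be the minimum makespan over all schedules.
  For every fixed $\eps>0$, a schedule of makespan at most
  $(1+\eps)\min\{2T^*,T^*+\tau b\}$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
  Let $\sigma$ be the assignment of an optimal schedule. Every occupied
  cell $e$ has $h(e)\le\min\{T^*,\tau b\}$. By
  Proposition~\ref{prop:sweep}(ii), it follows that
  $M(\sigma)\le T^*+\min\{T^*,\tau b\}$. Now apply
  Theorem~\ref{thm:main}.
\end{proof}

The robot scheduling problem on a path of \cite{AFPS24} is the case
$c=s=\tau=1$ in discrete time. A discrete schedule yields one of ours by
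linear interpolation. Conversely, the trajectories built in
Proposition~\ref{prop:sweep} are integer at integer times. Hence
Corollary~\ref{cor:robots} gives a $(2+\eps)$-approximation for that
problem, with any number of robots.

\section{Conclusion and future work}\label{sec:conclusion}
We have determined the approximability of makespan minimization for
non-crossing cranes. The problem has a polynomial time approximation
scheme for any number of cranes, also with travel times, a bounded rail,
and a fixed safety distance. The same holds for the unidirectional
problem with initial positions and precedences within bays. On the other
hand, not even the classical model has an efficient scheme, unless
$\mathrm{FPT}=\mathrm{W}[1]$.

Some questions remain. With prescribed initial positions and
unrestricted directions we obtain only the ratio $2+\eps$. A natural
step toward a scheme would be to bound the number of changes of
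direction in a near-optimal schedule. Our analysis also requires the
safety distance and the number of tasks per bay to be fixed. Finally, it
would be interesting to know whether the exponent of the running time
can be made polynomial in $1/\eps$.

\end{document}
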